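# The Hilbert scheme of determinantal schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellingsrud proved that in codimension two every determinantal scheme is unobstructed and has only determinantal deformations. We prove the same for all sufficiently small minors of a matrix of forms of equal degree, with no hypothesis on dimension, singularities or genericity. In this range the ideal also determines the matrix, so the moduli space of matrices is an open subscheme of the Hilbert scheme. For minors of any size and entries of any positive degrees, we show that determinantal schemes of dimension and codimension at least two fill a generically smooth component, with exactly three exceptions. We also compute the dimension of the family. This proves the conjectures of Kleppe and Miró-Roig.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic zero and let $R=\Bbbk[x_0,\dots,x_n]$. Fix integers $1\le k<p\le q$ and put
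$$a=p-k,\qquad b=q-k,\qquad e=q-p,\qquad h=ab .$$
We assume $2\le h\le n+1$. Let $\mathbb M$ be the space of graded maps
$$\varphi:\bigoplus_{j=1}^pR(-\alpha_j)\to\bigoplus_{i=1}^qR(-\beta_i),\qquad d_{ij}=\alpha_j-\beta_i>0 .$$
Let $\mathbb M^\circ$ be the dense open set where the ideal of minors $I_{k+1}(\varphi)$ has the expected codimension $h$. For $\varphi\in\mathbb M^\circ$ put
$$A=R/I_{k+1}(\varphi),\qquad X=\operatorname{Proj}A,\qquad N_A=\operatorname{Hom}_R(I_{k+1}(\varphi),A).$$
The rings $A$ are Cohen–Macaulay and form a flat family. They define a morphism
$$\rho:\mathbb M^\circ\to\mathcal H$$
to the Hilbert scheme of graded quotients of $R$ with their Hilbert function. If $\dim X\ge1$, the Cohen–Macaulay locus of $\mathcal H$ is an open subscheme of $\operatorname{Hilb}(\mathbb P^n)$ ([El], [KM, §2]). Let $W$ be the image of $\rho$.

The basic problem [KM, Problem 1.1] has four parts. What is $\dim W$? Is $\overline W$ a component? Is $\mathcal H$ generically smooth along $W$? Does every deformation of $X$ come from deforming $\varphi$? If $\rho$ is smooth at $\varphi$, the last three answers are yes.

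**Previous results.** For $h=2$, Ellingsrud [El] proved that $\rho$ is smooth everywhere. For maximal minors in higher codimension, Faenzi–Fania [FF] and Kleppe [Kl] found $\dim W$ when $\dim X\ge1$. They also showed that $\overline W$ is a generically smooth component when $\dim X\ge2$, a statement that fails for curves.

For smaller minors, the best results on the Hilbert scheme are those of Kleppe and Miró-Roig [KM2, KM]. They cover matrices of indeterminates, matrices whose column degrees satisfy growth conditions, and examples checked by computer. The general case is left as a series of conjectures [KM, §10].

Our first theorem goes beyond those conjectures. Its only hypothesis on the matrix is the expected codimension. It applies to nonreduced schemes, curves, points and Artinian algebras.

**Theorem 1.** *Suppose that all $d_{ij}$ equal $d$, and that $a\ge3$ and $b\ge4$.*

1. *The morphism $\rho$ is smooth on all of $\mathbb M^\circ$. Thus every $A$ is unobstructed, and each of its graded deformations comes from deforming the matrix.*
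2. *The ideal $I_{k+1}(\varphi)$ determines $\varphi$ up to constant row and column operations, and transposition if $p=q$.*
3. *The locus $W$ is a smooth open subscheme of $\mathcal H$ of dimension $pq\binom{n+d}{n}-p^2-q^2+1$. It is isomorphic to $\mathbb M^\circ/(GL_p\times GL_q)$, taken modulo transposition if $p=q$.*

Neither bound can be lowered. Part 1 fails for $(a,b)=(2,4)$ by [KM, Example 7.13(i)], and for $(a,b)=(3,3)$ by the last row of the table below.

For arbitrary degrees, consider the Laurent polynomial
$$\Pi(u,v)=\sum_{\substack{\Lambda\subset\{1,\dots,p\}\\|\Lambda|=a}}\Big(\sum_{j\in\Lambda}u_j^{-1}\Big)\Big(\sum_{i=1}^qv_i-\sum_{l\notin\Lambda}u_l\Big)\prod_{j\in\Lambda}\frac{\prod_{i=1}^q(1-u_j/v_i)}{\prod_{l\notin\Lambda}(1-u_j/u_l)} .$$
Let $w$ be the coefficient of $z^0$ in the Laurent series $\Pi(z^\alpha,z^\beta)/(1-z)^{n+1}$.

**Theorem 2.** *Let $k$ and the positive degrees $d_{ij}$ be arbitrary.*

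1. *If $\dim X\ge1$, then $\dim W=w$, with one exception. For the $2\times2$ minors of a linear $3\times3$ matrix on $\mathbb P^5$, $\dim W=w-1$.*
2. *If $\dim X\ge2$, then $\mathcal H$ is smooth at the general point of $W$. Moreover $\rho$ is generically smooth and $\overline W$ is a component, except in exactly the following cases, up to transposition and reordering.*

| matrix | minors | ambient space | $\dim W$ | $\dim_{[X]}\mathcal H$ |
|---|---|---|---|---|
| $3\times3$, column degrees $1,1,2$ | $2\times2$ | $\mathbb P^6$ | 93 | 94 |
| $4\times4$, linear | $3\times3$ | $\mathbb P^6$ | 81 | 88 |
| $4\times4$, linear | $2\times2$ | $\mathbb P^{11}$ | 161 | 162 |

These exceptions were found by computer in [KM, Examples 6.21 and 7.13]. The theorem says that there are no others.

Both theorems rest on a description of $N_A$. Put $\delta=2,0,1$ according as $e=0$, $e=1$, $e\ge2$. Let $\sigma$ be the codimension of $V(I_k(\varphi))$ in $\operatorname{Spec}A$.

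**Theorem 3.** *If $\varphi\in\mathbb M^\circ$ and $\sigma\ge\delta+2$, then*
$$N_A\cong\operatorname{coker}\varphi\otimes\operatorname{coker}\varphi^t\otimes A,\qquad \operatorname{depth}N_A=\dim A-\delta .$$
*Moreover $\rho$ is smooth at $\varphi$, and $\mathcal H$ is smooth of dimension $w$ at $\rho(\varphi)$.*

For a matrix of indeterminates, rigidity and the depth of the normal module are classical ([Sv], [BV, §15]). The idea of transferring rigidity by specialization under depth hypotheses goes back to Svanes and Buchweitz [Sv, Bu]; see also [FZ]. Theorem 3 belongs to this tradition.

The main work lies where depth arguments fail. For Theorem 1 we use the linear strands of the Lascoux resolution. For Theorem 2 we identify the obstruction exactly and show that it vanishes by the hard Lefschetz theorem for homology spheres. Section 7 deduces Conjectures 10.2, 10.3, 10.5, 10.6 and 10.7 of [KM]. We do not classify all the curves for which $\overline W$ fails to be a component.

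## 2. The generic normal module

Let $E,F$ be vector spaces of dimensions $p,q$. Put $V=\operatorname{Hom}(E,F)$, $S=\operatorname{Sym}(E\otimes F^*)$ and $G=GL(E)\times GL(F)$. Let $\Phi$ be the generic matrix, and write $I_j=I_j(\Phi)$, $I=I_{k+1}$ and $B=S/I$.

Give bases of $E$ and $F$ the degrees $\alpha_j$ and $\beta_i$. This grades every equivariant $S$-module, and each $\varphi$ defines a graded homomorphism $S\to R$. We write $\mathbf S_\lambda$ for Schur functors and $\chi=(\det E)^{-b}\otimes(\det F)^a$.

We use Bott's theorem [We, Ch. 4] and the following facts.

**(F1)** ([DEP], [BV, §§10–11].) We have $S=\bigoplus_\lambda\mathbf S_\lambda E\otimes\mathbf S_\lambda F^*$. The summand indexed by $\mu$ generates the sum of those with $\lambda\supset\mu$. The symbolic square $I^{(2)}=I^2+I_{k+2}$ is the sum of those with $\sum_{i>k}\lambda_i\ge2$. Also $I_kI_{k+2}\subset I^2$, and the powers of $I_p$ are primary.

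**(F2)** ([B2], [BV, §13].) The module $\operatorname{coker}\Phi^t\otimes B$ is maximal Cohen–Macaulay. So is $\operatorname{coker}\Phi\otimes B$ if $e=0$. If $e>0$, the latter has depth $\dim B-1$.

Put $M=\operatorname{coker}\Phi\otimes\operatorname{coker}\Phi^t\otimes B$. Varying the entries of $\Phi$ gives a map $M\to\operatorname{Hom}(I,B)$.

**Proposition 4.** *This map is an isomorphism, and the equivariant $K$-polynomial of $M$ is $\Pi$. The nonzero modules $\operatorname{Ext}^i_S(M,S)$ are*
$$P':=\operatorname{Ext}^h_S(M,S)=\chi\otimes\bigoplus_{\ell(\mu)=k}\mathbf S_{(\mu+(e^k),1)}E\otimes\mathbf S_{(\mu,1)}F^*$$
*and, if $e\neq1$, the module $\mathcal E:=\operatorname{Ext}_S^{h+\delta}(M,S)$. For $e\ge2$,*
$$\mathcal E=\chi\otimes\bigoplus_{\ell(\lambda)<k}\mathbf S_{(\lambda+(e^{k-1}),e-1,1)}E\otimes\mathbf S_\lambda F^* .$$
*For $e=0$ there are module isomorphisms $P'\cong\chi\otimes I/I^{(2)}$ and $\mathcal E\cong\chi\otimes S/I_k$.*

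*Proof.* Let $0\to K\to E\to Q\to0$ be the tautological sequence on the Grassmannian $\mathrm{Gr}$ of $a$-planes in $E$. Let $Z\subset\mathrm{Gr}\times V$ be the zero scheme of $K\to F$. It is a vector bundle over $\mathrm{Gr}$, with sheaf of functions
$$\mathcal S=\operatorname{Sym}(Q\otimes F^*)=\bigoplus_\lambda\mathbf S_\lambda Q\otimes\mathbf S_\lambda F^* .$$
The map $Z\to\operatorname{Spec}B$ is an isomorphism over the locus $U$ of rank $k$, and $Z\setminus U$ has codimension $b+1\ge3$.

On $Z$ let $C=\operatorname{coker}(Q\to F)$. The sheaf $K^*\otimes C$ has local projective dimension at most one and restricts to the normal bundle of $U$. Hence $\Gamma(Z,K^*\otimes C)=\operatorname{Hom}(I,B)$.

All weights in $K^*\otimes\mathcal S$ and $K^*\otimes Q\otimes\mathcal S$ are dominant, so these sheaves have no higher cohomology. Therefore
$$R\Gamma(Z,K^*\otimes C)=\operatorname{coker}\big(\Gamma(Z,K^*\otimes Q)\to\Gamma(Z,K^*)\otimes F\big).$$
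By (F2), $\Gamma(Z,K^*)=\operatorname{coker}\Phi^t\otimes B$. By [We, Theorem 5.1.2], the minimal generators of $\Gamma(Z,K^*\otimes Q)$ are
$$\textstyle\bigoplus_jH^j\big(\mathrm{Gr},\bigwedge^j(K\otimes F^*)\otimes K^*\otimes Q\big).$$
A summand $Q\otimes\mathbf S_\nu K$ of the $j$-th bundle has cohomology in degree at most $\sum_i\max(\nu_i-i,0)$. This is less than $j$ if $j>0$. So $E^*\otimes E$ generates $\Gamma(Z,K^*\otimes Q)$, and the cokernel above is $M$.

The $K$-polynomial of $M$ is the Euler characteristic on $\mathrm{Gr}$ of $K^*\otimes(F-Q)\otimes\sum_j(-1)^j\bigwedge^j(K\otimes F^*)$. By torus localization it equals $\Pi$.

Since $\omega_{Z/V}=\chi\otimes(\det Q)^e$, duality gives
$$R\operatorname{Hom}_S(M,S)[h]=\chi\otimes R\Gamma\big(\mathrm{Gr},K\otimes(\det Q)^e\otimes[F^*\otimes\mathcal S\to Q^*\otimes\mathcal S]\big),$$
with the bracket in degrees $0,1$. The map in the bracket is adjoint to multiplication. By (F1) it is nonzero on every irreducible summand common to its source and target. By Pieri's rule its kernel and cokernel are therefore
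$$\mathcal A^0=\bigoplus_{\ell(\mu)=k}\mathbf S_\mu Q\otimes\mathbf S_{(\mu,1)}F^*,\qquad\mathcal A^1=\bigoplus_{\ell(\lambda)<k}\mathbf S_{(\lambda_1,\dots,\lambda_{k-1},-1)}Q\otimes\mathbf S_\lambda F^* .$$
By Bott's theorem, the cohomology of $\mathbf S_\mu Q\otimes K$ is:

- only $H^0=\mathbf S_{(\mu,1)}E$, if $\mu_k\ge1$;
- zero, if $\mu_k=0$;
- only $H^1=\mathbf S_\lambda E$, if $\mu=(\lambda,-1)$ with $\lambda$ a partition.

This gives all the Ext modules as representations.

Now let $e=0$. Then $\chi\otimes I/I^{(2)}$ embeds in $P'=\chi\otimes\operatorname{Hom}(M,B)$ and has the same character, so they are equal.

The module $\chi^{-1}\otimes\mathcal E=H^1(Z,K\otimes Q^*)$ has the character of $S/I_k$. Since $H^1(Z,K)=0$, it is a quotient of
$$\Gamma(Z,K\otimes K^*)=B\oplus\Gamma(Z,\mathfrak{sl}(K)).$$
By Bott's theorem the second summand involves only $\mathbf S_\lambda F^*$ with $\ell(\lambda)=k$, so it maps to zero. Thus the module is a quotient of $B$, and its character identifies it with $S/I_k$. ∎

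Set $\mathcal E=0$ when $e=1$. In all cases we have $\operatorname{pd}M=h+\delta$ and an exact triangle
$$P'\to R\operatorname{Hom}_S(M,S)[h]\to\mathcal E[-\delta].\tag{1}$$

## 3. Specialization

**Lemma 5.** *Let $T$ be a finite graded $B$-module, locally free on $U$, with $\operatorname{pd}_ST=h+\gamma$. If $\varphi\in\mathbb M^\circ$ and $\sigma\ge\gamma$, the minimal resolution of $T$ specializes to that of $T\otimes_SR$. In particular $T\otimes_S R$ has depth at least $\sigma-\gamma$ along $V(I_k(\varphi))$.*

*Proof.* Since $B$ is perfect, $\operatorname{Tor}^S_{>0}(B,R)=0$. So the specialized complex is acyclic off $V(I_k(\varphi))$, which has codimension $h+\sigma$. Apply the acyclicity lemma. The complex stays minimal because all $d_{ij}>0$. ∎

Put $M_\varphi=M\otimes_SR$. The natural map $M_\varphi\to N_A$ is an isomorphism off $V(I_k(\varphi))$. The tangent space of $\mathcal H$ at $\rho(\varphi)$ is $(N_A)_0$, and
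$$\operatorname{im}(d\rho_\varphi)=\operatorname{im}\big((M_\varphi)_0\to(N_A)_0\big).\tag{2}$$

If $d\rho_\varphi$ is surjective, then $\mathcal H$ is smooth at $\rho(\varphi)$ and $\rho$ is smooth at $\varphi$. Indeed, minimal generators of the maximal ideal at $\rho(\varphi)$ pull back to part of a regular system of parameters on $\mathbb M$. So they satisfy no analytic relation.

*Proof of Theorem 3.* By Lemma 5, $M_\varphi$ has depth $\dim A-\delta$, and $\dim(M_\varphi)_0=w$. Both $M_\varphi$ and $N_A$ have depth at least two along $V(I_k(\varphi))$, so $M_\varphi\cong N_A$. Now use (2). ∎

## 4. Proof of Theorem 1: smoothness

In this section and the next, $a\ge3$, $b\ge4$, $\alpha_j=0$ and $\beta_i=-d$. *Weight* means degree divided by $d$. Thus $F^*$ has weight $1$ and $\chi$ has weight $-aq$. We fix any $\varphi\in\mathbb M^\circ$ and show that $d\rho_\varphi$ is surjective. Two more facts are needed.

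**(F3)** ([B1, Corollary 1].) Since $I_{k+1}(\varphi)$ has the expected codimension, so does $I_j(\varphi)$ for $k+1\le j\le p$.

**(F4)** ([La], [AW]; see [RW, §2.3].) The minimal resolution of $S/I_{k+1}$ has terms $\mathbb L_i=\bigoplus_{s=0}^aL^s_i$. The module $L_i^s$ is generated in weight $i+sk$, and it vanishes unless $s^2\le i\le s(a+b-s)$. For $s\ge1$, the linear strand $L^s$ begins with a presentation of the ideal $I_{(k+s)\times s}$. This is the ideal generated by the summand of $S$ indexed by $(s^{k+s})$, and its radical is $I_{k+s}$. The last strand $L^a$ is a resolution of the power $I_p^a$, of length $ae$.

### 4.1. A criterion

Put $\omega=\operatorname{Ext}^h_S(B,S)$ and $P=I\otimes\omega$. Evaluation gives a map
$$\theta:P\to P'=\operatorname{Hom}(M,\omega).$$
Let $T=\ker\theta$.

**Lemma 6.** *If $\theta$ is surjective and $\operatorname{Ext}_S^h(T,R)_0=\operatorname{Ext}_S^{h+\delta+1}(\mathcal E,R)_0=0$, then $d\rho_\varphi$ is surjective.*

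*Proof.* On $B$-modules, $\operatorname{Ext}^h_S(-,R)=\operatorname{Hom}_B(-,\omega\otimes R)$, which is left exact. Up to a twist, $\omega\otimes R$ is the canonical module of $A$, so its endomorphism ring is $A$. Hence $\operatorname{Ext}_S^h(P,R)=N_A$. From $\theta$ and (1) we obtain exact sequences
$$0\to\operatorname{Ext}_S^h(P',R)\to N_A\to\operatorname{Ext}_S^h(T,R),$$
$$M_\varphi\to\operatorname{Ext}_S^h(P',R)\to\operatorname{Ext}_S^{h+\delta+1}(\mathcal E,R).$$
By functoriality for $S\to R$, the composite $M_\varphi\to N_A$ is the natural map up to sign. Now use (2). ∎

### 4.2. Square matrices

Here $a=b\ge4$ and $h=a^2$. By Proposition 4, $\theta$ is surjective, $T=\chi\otimes I^{(2)}/I^2$ and $\mathcal E=\chi\otimes S/I_k$.

We apply (F4) to $S/I_k$; for $k=1$ we use the Koszul complex. In homological degree $i\le a^2+3$ only strands $s\le a$ occur, with generators of weight $i+s(k-1)$.

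The $(h+3)$-rd free module in the resolution of $\mathcal E$ is therefore generated in weights at most
$$a^2+3+a(k-1)-ap=3-a<0.$$
So $\operatorname{Ext}_S^{h+3}(\mathcal E,R)_0=0$.

By (F1), $T$ is a quotient of a sum of copies of $S/I_k$ generated in weight $\tau=k+2-ap<0$. It is thus enough to show that $\operatorname{Ext}_S^h(S/I_k,R)$ vanishes in weight $\tau$.

A cocycle of weight $\tau$ kills the strands $s<a$, because
$$a^2+(a-1)(k-1)+\tau=3-a<0 .$$
If $k=1$, the same inequality shows that the cocycle is zero. If $k\ge2$, it descends to a homomorphism $I_{(p-1)\times a}\otimes_SR\to R$ of weight $\tau$. The source agrees with $R$ off $V(I_{p-1}(\varphi))$, which has codimension four by (F3). So the homomorphism is multiplication by an element of $R$ of negative degree, and it is zero. Lemma 6 applies.

### 4.3. Nonsquare matrices with $k=1$

Here
$$\omega=\chi\otimes\bigoplus_{m\ge0}\operatorname{Sym}^{m+e}E\otimes\operatorname{Sym}^mF^* .$$
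The part of $\chi^{-1}\otimes P$ of weight $m+2$ is a quotient of
$$\textstyle(\bigwedge^2E\otimes\operatorname{Sym}^{m+e}E)\otimes(\bigwedge^2F^*\otimes\operatorname{Sym}^mF^*).\tag{3}$$
By Proposition 4, the corresponding part of $\chi^{-1}\otimes P'$ is the Cartan (highest weight) component of (3). The product of highest weight vectors has nonzero image, because a $2\times2$ minor is not in $I^{(2)}$ and $\omega$ is torsion-free. So $\theta$ is surjective.

For $j\ge1$ we have $\bigwedge^2E\otimes\operatorname{Sym}^jE=\mathbf S_{(j+1,1)}E\oplus\mathbf S_{(j,1,1)}E$. Let $\Theta_j(E)$ be the subspace spanned by the tensors $(v\wedge v')\otimes vg$, with $g\in\operatorname{Sym}^{j-1}E$. It contains the first summand. For $j\ge2$ it is the whole space. Indeed, modulo $\Theta_j(E)$ the tensor $(v_1\wedge v_2)\otimes v_3v_4g$ is alternating in $v_1,v_2,v_3$ and symmetric in $v_3,v_4$, hence zero.

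Expand the $3\times3$ determinants with a repeated row or column. For $m\ge1$, the resulting relations kill the following subspaces of (3):
$$\mathbf S_{(m+e,1,1)}E\otimes\Theta_m(F^*)\quad\text{and}\quad\Theta_{m+e}(E)\otimes\mathbf S_{(m,1,1)}F^* .$$
Since $m+e\ge2$, only the Cartan component survives.

Thus $T$ is concentrated in weight $2-aq$. By Proposition 4, $\mathcal E$ is concentrated in weight $-aq$. Resolve both by Koszul complexes. The two Ext modules of Lemma 6 are then subquotients of free $R$-modules generated in weight $aq-h-2=a-2>0$. Lemma 6 applies.

### 4.4. Nonsquare matrices with $k\ge2$

Put $J=I_p(\varphi)$. We convert a deformation of $A$ into a deformation of $J^a$, and show that the latter comes from the matrix. By *corank* we mean $p$ minus the rank. Let $\Omega_1\subset\operatorname{Spec}R$ be the open set where $\varphi$ has corank at most one.

**Step 1: $L^a\otimes R$ resolves $J^a$, and all associated points of $R/J^a$ lie in $\Omega_1$.**

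Let $\Omega=\operatorname{Spec}R\setminus V(I_{k+1}(\varphi))$. By (F3), the nonempty fibres of the map
$$G\times\Omega\to V,\qquad(g,x)\mapsto g\cdot\varphi(x),$$
have the expected dimension. Hence this map is flat. By equivariance, (F1) and (F4), both assertions hold on $\Omega$.

The complement of $\Omega$ has codimension $h$, and the resolution of $S/I_p^a$ has length $ae+1<h$. The acyclicity lemma and the Auslander–Buchsbaum formula give both assertions everywhere.

**Step 2: reduction to deformations of the ideal $J^a$.**

Let $A_\epsilon$ be a graded deformation of $A$ over $\Bbbk[\epsilon]/(\epsilon^2)$. Lift $\mathbb L\otimes R$ to a graded resolution of $A_\epsilon$. A component $L^s_{i+1}\to L_i^{s'}$ with $s'>s$ has entries of weight $1-(s'-s)k<0$, so it vanishes. The last strand is therefore still a quotient complex. By Step 1 it resolves a flat deformation $\mathcal J_\epsilon$ of the module $J^a$.

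All other strands end in homological degree at most $(a-1)(b+1)=h-e-1\le h-2$. Hence
$$\operatorname{Ext}^h_{R[\epsilon]}(A_\epsilon,R[\epsilon])\cong\operatorname{Ext}^{ae}_{R[\epsilon]}(\mathcal J_\epsilon,R[\epsilon]).$$
The left side is a canonical module of $A_\epsilon$, so its annihilator is the ideal defining $A_\epsilon$. Thus the module $\mathcal J_\epsilon$ determines $A_\epsilon$. For a deformation defined by a matrix $\varphi+\epsilon\psi$, the construction gives $\mathcal J_\epsilon=I_p(\varphi+\epsilon\psi)^a$.

Off $V(J)$, the module $\mathcal J_\epsilon$ is invertible, and the determinant of its free resolution trivializes it. Since $V(J)$ has codimension $e+1\ge2$, this trivialization extends to a graded map $\mathcal J_\epsilon\to R[\epsilon]$ lifting $J^a\subset R$. Such a map is injective with flat cokernel.

It remains to prove that every element of $\operatorname{Hom}(J^a,R/J^a)_0$ comes from deforming $\varphi$. By Step 1, such an element is determined by its restriction to $\Omega_1$.

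**Step 3: decomposition on $\Omega_1$.**

The scheme $Y^\circ=V(J)\cap\Omega_1$ is a local complete intersection. Its normal bundle is $N=K^*\otimes C$, where now $K$ has rank one and $C$ has rank $e+1\ge2$.

Locally, every homomorphism $J^a\to\mathcal O/J^a$ has image in $J^{a-1}/J^a$. By flat base change along a regular sequence generating $J$, it suffices to check this for the ideal of variables in $\Bbbk[t_0,\dots,t_e]$. The relations of its $a$-th power are linear. So a homomorphism of degree at most $-2$ lifts to a homomorphism into the polynomial ring, and is zero.

Therefore, on $\Omega_1$,
$$\mathcal Hom(J^a,\mathcal O/J^a)=\operatorname{Sym}^aN\otimes\operatorname{Sym}^{a-1}N^*=\bigoplus_{m=0}^{a-1}N_m,\qquad N_m=\mathbf S_{(m+1,0,\dots,0,-m)}N .$$
The summand $N_0=N$ corresponds to $a$-th powers of deformations of $J$. Its sections come from deforming $\varphi$, by Theorem 3 for maximal minors; there $\sigma=e+3$ by (F3).

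**Step 4: $\Gamma(Y^\circ,N_m)_0=0$ for $1\le m\le a-1$.**

Put $\nu=(2m+1,m^{e-1})$. Since $\det C=K\otimes\det E^*\otimes\det F$, we have
$$N_m=\mathbf S_\nu C\otimes K^{-m-1}\otimes(\det E\otimes\det F^*)^m .$$
Take the variety $Z\subset\mathbb P^{p-1}\times V$ of Section 2 for maximal minors. On $Z$, replace $\mathbf S_\nu C$ in this formula by the Schur complex of $Q\to F$ [We, §2.4]. Its $i$-th term is $\bigoplus_{|\mu|=i}\mathbf S_\mu Q\otimes\mathbf S_{\nu/\mu'}F$. Let $\mathbb F$ be the minimal complex of graded free $S$-modules representing the derived direct image on $V$. Then $\mathbb F\otimes R$ is quasi-isomorphic to $N_m$ on $\Omega_1$.

By the Koszul resolution of $\mathcal O_Z$, the generators of $\mathbb F$ are subquotients of the spaces
$$\textstyle H^g(\mathbb P^{p-1},\mathbf S_\mu Q\otimes K^{l-m-1})\otimes\mathbf S_{\nu/\mu'}F\otimes\bigwedge^lF^*\otimes(\det E\otimes\det F^*)^m,$$
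placed in homological degree $|\mu|+l-g$. Here $0\le l\le q$, $\mu_1\le e$ and $|\mu|\le|\nu|=m(e+1)+1$. We draw three conclusions.

*(i) All generators have positive weight.* Their weight is at least $mq-|\nu|=m(p-1)-1>0$.

*(ii) The complex $\mathbb F$ lies in homological degrees at most $h-2$.* If $g=p-1$, then $l-g\le e+1$. If $g<p-1$, Bott's theorem requires $l-m-1-g\le\mu_{p-1-g}\le e$. In both cases
$$|\mu|+l-g\le(m+1)(e+2)\le a(e+2)\le a(a+e)-2=h-2 .$$
The last inequality uses $a\ge3$.

*(iii) Near a matrix of corank $j\ge2$, the complex $\mathbb F$ is homotopy equivalent to a free complex in homological degrees at most $j(j+e)-2$.* Splitting off an identity block changes $Q\to F$ by a contractible summand and replaces $(p,q)$ by $(j,j+e)$. Then $|\mu|\le(j-1)e$ and $l\le j+e$. So $|\mu|+l\le je+j\le j(j+e)-2$.

Stratify $\Sigma=\operatorname{Spec}R\setminus\Omega_1$ by the loci of corank $j$ for $2\le j<a$, together with $V(I_{k+1}(\varphi))$. By (F3), these have codimensions $j(j+e)$ and $h$. The local cohomology of a free module vanishes below the codimension of the support. So (ii) and (iii) give $\mathbb H^i_\Sigma(\mathbb F\otimes R)=0$ for $i\le1$.

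Hence $\Gamma(Y^\circ,N_m)=H_0(\mathbb F\otimes R)$, and this vanishes in degree zero by (i). This proves Theorem 1(1). ∎

## 5. Proof of Theorem 1: the ideal determines the matrix

**Stability.** Regard $\varphi\in\mathbb M^\circ$ as a Kronecker module $E\to F\otimes R_d$. Let $(E',F')$ be a proper submodule of dimensions $(u,v)$ with $u>0$.

The corresponding block fails to be injective on a nonempty locus of codimension at most $\max(v-u+1,0)$. This locus lies in $V(I_p(\varphi))$, so $v\ge u+e$ by (F3). Hence $v/u>q/p$, unless $e=0$ and $u=v$.

In that case $\varphi$ is block triangular. Block triangular matrices have corank at least two in codimension three: both diagonal blocks are singular, and the induced map from the kernel of one to the cokernel of the other vanishes. This contradicts (F3), which gives codimension four.

So $\varphi$ is stable. By [Ki], $\mathcal K=\mathbb M^\circ/G$ is a smooth quasi-projective geometric quotient of dimension $\dim\mathbb M-p^2-q^2+1$.

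**Reduction to general matrices.** Let $\mathbb M'\subset\mathbb M^\circ$ be a dense open set. Since $\rho$ is smooth, $\mathbb M'\times_{\mathcal H}\mathbb M'$ is dense in $\mathbb M^\circ\times_{\mathcal H}\mathbb M^\circ$. Equality in $\mathcal K$, allowing transposition if $e=0$, is a closed condition.

So it suffices to prove (2) for $\varphi,\varphi'\in\mathbb M'$ with the same ideal. We may thus assume that both are transverse to the rank strata away from the origin.

**The ring $A$ determines $J=I_p(\varphi)$.** The linear strands of a minimal resolution are invariants of $A$. If $e>0$, the last strand determines the module $J^a$. Since $\operatorname{Hom}(J^a,R)=R$, this determines the ideal $J^a$ and its radical $J$.

If $e=0$, the strand $L^{a-1}$ determines the module $I_{(p-1)\times(a-1)}\otimes R$. The locus where this module needs more than one generator determines the prime ideal $\mathfrak q=I_{p-1}(\varphi)$.

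Apply (1) to submaximal minors. There $h=4$ and $\operatorname{pd}\mathcal E=9$, so $I_{p-1}/I_{p-1}^{(2)}$ has projective dimension at most $6$. By Lemma 5 with $\sigma=5$, its specialization $\mathfrak q/(\mathfrak q^2+(\det\varphi))$ is torsion-free over $R/\mathfrak q$. Thus $\mathfrak q^{(2)}=\mathfrak q^2+(\det\varphi)$. In degree $pd$ this ideal is spanned by $\det\varphi$, so $J$ is determined.

**The ideal $J$ determines $\varphi$.** We recover the cokernel from the class group, in the spirit of [FF]. The variety $\operatorname{Proj}R/J$ is normal. It has a small resolution which is a smooth complete intersection of $q$ ample divisors in $\mathbb P^n\times\mathbb P^{p-1}$, of dimension at least three.

By the Grothendieck–Lefschetz theorem, $\operatorname{Cl}(R/J)\cong\mathbb Z$. It is generated by the class of $K^*$, that is, by the reflexive module $\operatorname{coker}\varphi^t$. The same holds for $\varphi'$, so the two generators agree up to sign.

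If $e>0$, the canonical class is $e$ times either generator, so the generators agree. If $e=0$, transposition changes the sign. In both cases, after transposing if necessary, the graded cokernels are isomorphic up to a shift. Their minimal presentations are then equivalent. This proves (2).

The induced map $\mathcal K\to\mathcal H$ is smooth, so its image $W$ is open and smooth. After dividing by transposition if $e=0$, it is a bijective morphism of normal varieties onto $W$. By Zariski's main theorem it is an isomorphism. This proves (3). ∎

## 6. Proof of Theorem 2

Let $\varphi$ be general, so that $\sigma=\min(\dim A,a+b+1)$. In characteristic zero, $\dim W$ is the rank of $d\rho_\varphi$.

If $\dim X\ge1$, Lemma 5 gives $\dim(M_\varphi)_0=w$. It also shows that $M_\varphi\to N_A$ is injective when $\sigma\ge\delta+1$. Together with Theorem 3, this leaves only curves and surfaces defined by square matrices.

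So let $a=b\ge2$, let $\dim X\in\{1,2\}$, and put $D=\deg\det\varphi$. Then $D\ge p\ge a+1$. Since $V(I_k(\varphi))$ is the origin, there is an exact sequence
$$0\to H^0_{\mathfrak m}(M_\varphi)\to M_\varphi\to N_A\to H^1_{\mathfrak m}(M_\varphi)\to0 .$$
By Proposition 4 and Lemma 5, $\operatorname{Ext}_R^{h+2}(M_\varphi,R)=(R/I_k(\varphi))(aD)$. Put
$$\eta=\dim\big(R/I_k(\varphi)\big)_{aD-n-1}.$$
Local duality gives
$$\dim W=w-\eta\ \text{ for curves},\qquad\dim\operatorname{coker}d\rho_\varphi=\eta\ \text{ for surfaces}.\tag{4}$$

**Lemma 7.** *Let $\varphi$ be a general square matrix in fewer than $(a+1)^2$ variables. Then $(R/I_k(\varphi))_j=0$ whenever $2j>(a+1)(D-a-1)$.*

*Proof.* The ideal $I_k\subset S$ has a squarefree initial ideal $I_\Delta$, where $\Delta$ is the join of a simplex and an $\mathbb F_2$-homology sphere. This is trivial for $k=1$. For $k\ge2$, Soll and Welker [SW] constructed the sphere and the term order. They reduced the assertion to a count of facets, which was proved by Rubey and Stump [RS].

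Replace the $(i,j)$ entry of $\Phi$ by a product of $d_{ij}$ new variables. This gives a flat map $S\to S'$ to a standard graded polynomial ring. The Gröbner degeneration lifts to $S'$, by scaling one factor of each entry.

The limit $I_\Delta S'$ is squarefree. By flatness it is Gorenstein over $\mathbb F_2$ as well as over $\Bbbk$. So its complex is again the join of a simplex and an $\mathbb F_2$-homology sphere. The ideal $I_kS'$ has codimension $(a+1)^2$, and its last syzygy has degree $(a+1)D$. Hence the Artinian reductions of both quotient rings have socle degree $s=(a+1)(D-a-1)$.

In characteristic zero, a general Artinian reduction of an $\mathbb F_2$-homology sphere satisfies the hard Lefschetz theorem ([Ad], [PP]; in this form [KX, Theorem 1.3]). So its quotient by one more general linear form vanishes in degrees greater than $s/2$. By semicontinuity the same holds for $S'/I_kS'$.

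This gives a matrix in $(a+1)^2-1$ variables with the required vanishing. Set further variables to zero and use semicontinuity again. ∎

**Curves.** Here $n+1=a^2+2$. By Lemma 7, $\eta=0$ unless $(a-1)(D-a+1)\le2$. This forces $a=2$ and $D=p=3$, and then $\eta=1$. Part 1 follows.

**Surfaces.** Here $n+1=a^2+3$. By Lemma 7, $\eta=0$ unless $(a-1)(D-a+1)\le4$. The remaining cases are these.

- If $a=3$ and $D=4$, then $\eta=1$. This is the third row of the table.
- If $a=2$ and $D=3$, then $aD-n-1<0$, so $\eta=0$.
- If $a=2$ and $D=4$, then $\eta=1$ for $p=3$ and $\eta=7$ for $p=4$. These are the first two rows.
- If $a=2$ and $D=5$, then $\eta=0$ by the next lemma.

**Lemma 8.** *If $a=2$, $D=5$ and $n=6$, then $I_{p-2}(\varphi)$ contains all cubics for general $\varphi$.*

*Proof.* One example suffices for each degree matrix.

*Case $p=3$.* Up to transposition and reordering there are three degree matrices. After eliminating the linear entries, we have one cubic in one variable, or six quadrics in four variables, or four quadrics and a cubic in three variables. The first case is clear. In the second take the squares together with $x_1x_2$ and $x_3x_4$. In the third take the squares together with $x_1x_2$.

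*Case $p=4$.* Take $\varphi=[\varphi'\,|\,x_0v]$, where $[\varphi'\,|\,v]$ is a general linear $4\times4$ matrix. By Lemma 7, the $2\times2$ minors of the latter span $R_2$. So $I_2(\varphi)\supset x_0R_2$. The ring $R/(x_0,I_2(\varphi'))$ is an Artinian reduction of the Segre variety $\mathbb P^2\times\mathbb P^3$. Its Hilbert function is $(1,6,3)$, so it vanishes in degree three.

*Case $p=5$.* Use variables $x,y_1,y_4,z,u_1,u_4,t$, and put
$$y_2=y_1+y_4,\quad y_3=y_1+2y_4,\quad u_2=u_1+u_4,\quad u_3=u_1+3u_4 .$$
Take
$$\varphi=\begin{pmatrix}z&y_1&x&0&0\\u_1&0&y_2&x&0\\t&u_2&z&y_3&x\\0&t&u_3&0&y_4\\0&0&t&u_4&z\end{pmatrix}.$$
Let $\mathsf Y=\langle y_1,y_4\rangle$ and $\mathsf U=\langle u_1,u_4\rangle$. The minors are homogeneous when $x,\mathsf Y,z,\mathsf U,t$ are given levels $2,1,0,-1,-2$.

Below, $123/345$ denotes the minor on rows $1,2,3$ and columns $3,4,5$. Each entry lies in the ideal by the minors listed after it and the preceding entries.

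- **Level 6.** $x^3$ (123/345).
- **Level 5.** $x^2\mathsf Y$ (123/245, 124/345).
- **Level 4.** $x^2z$ (123/145); $x\mathsf Y^2$ (123/235, 124/245, 134/345).
- **Level 3.** $xz\mathsf Y$ (124/145, 125/245); $x^2\mathsf U$ (123/135, 135/345); $\mathsf Y^3$ (123/234, 124/235, 134/245, 234/345).
- **Level 2.** $xz^2$ (125/145); $xy_1u_1$, $xy_4u_4$, $zy_1y_2$, $zy_3y_4$ (123/125, 145/345, 125/235, 134/145); $(zy_2-xu_1)\mathsf Y$ (124/135); $x^2t$ (123/134); $x\mathsf{YU}$, and hence $z\mathsf Y^2$ (124/234, 234/245).
- **Level 1.** $xz\mathsf U$ (124/134, 235/245); $z^2\mathsf Y$ (125/135, 135/145); $xt\mathsf Y$ (134/135, 135/235); $u_1\mathsf Y^2$ (124/125, 123/124, 234/145); $u_4\mathsf Y^2$ (145/245, 245/345, 125/234).
- **Level 0.** $xzt$ (124/124); $z^3$ (135/135); $z\mathsf{YU}$ (125/125, 235/235, 134/134, 145/145); $xu_1u_4$, $ty_1y_4$ (125/134, 134/125).

Modulo these, the minors 123/123, 345/345, 135/234 and 234/135 are, up to sign,
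$$ty_1^2+xu_1^2,\qquad 2ty_4^2+3xu_4^2,\qquad ty_1^2+xu_4^2,\qquad ty_4^2+xu_1^2 .$$
They span the four remaining monomials of level zero. The positive levels use only that the $y_i$ are pairwise independent, and likewise the $u_i$. So transposition gives the negative levels. ∎

It remains to show that $\mathcal H$ is smooth at $X$ in the three exceptional cases. There $w=93,81,161$, as also computed in [KM]. By (4), the normal bundle $\mathcal N$ of the smooth surface $X$ has $h^0(\mathcal N)=94,88,162$.

In the first two cases $\omega_X=\mathcal O_X(1)$, $\chi(\mathcal O_X)=8$, and $X$ has degree $17$ or $20$. Riemann–Roch gives $\chi(\mathcal N)=128-2\deg X$, which is $94$ or $88$. In the third case $X$ is a K3 surface in $\mathbb P^{11}$, and $\chi(\mathcal N)=162$.

Since $X$ is nondegenerate, $H^0(\mathcal N^*(1))=0$. By Serre duality $H^2(\mathcal N)=0$ in all three cases. Hence $H^1(\mathcal N)=0$, and $\mathcal H$ is smooth at $X$ of the stated dimension. ∎

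## 7. The conjectures of Kleppe and Miró-Roig

We use the notation and numbering of the arXiv version of [KM]. The matrix has $t$ rows and $t+c-1$ columns, its entries have degrees $a_j-b_i$, and $k=t-r$. Thus $e=|c-1|$. The module $M$ is unchanged by transposition. All matrices over $R$ are general. For hypersurfaces the dimension statements are already in [KM, Theorem 3.8].

**Conjecture 10.6 (= 7.11).** This says that $\overline W$ is a generically smooth component with only determinantal deformations if $\dim A\ge3$, or $\dim A\ge4$ when $c=1$. It is contained in Theorem 2(2).

**Conjectures 10.2 and 10.3.** These say that $\dim W=\lambda_c$ if $\dim A\ge2$ (or $\dim A\ge3$ when $c=1$) and every entry has smaller degree than every $(k+1)$-minor.

Under this hypothesis $(M_\varphi)_0=(\operatorname{coker}\varphi\otimes\operatorname{coker}\varphi^t)_0$. By [KM, Lemma 6.4] we may assume $c\ge1$. The last space has dimension $\lambda_c+K_3+\dots+K_c$ by [KM, Theorem 3.9(iii) and Remark 3.10]. The $K_i$ vanish by [KM, (6.5), (6.6)]. Now apply Theorem 2(1).

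**Conjecture 10.5.** This is the formula $\dim W=\lambda_c+\sum K_i-\kappa$ in the same dimensions, under the hypothesis
$$b_r-b_1<\sum_{i=1}^{t-r}(a_i-b_{r+i}).$$
The case $r=1$ is known, so let $r\ge2$.

Let $M_j$, $A_j$ and $N_j$ be our module, the determinantal ring and the cokernel for the first $t+j-1$ columns. Let $v$ be the last of these columns. Let $\xi_l$ be the coordinate functions on the source, so that $\xi_l\otimes v$ is the matrix with $v$ in column $l$ and zeros elsewhere. The presentation of $M_j$ gives an exact sequence
$$0\to(N_j\otimes A_j)(a_{t+j-1})\to M_j\to(M_{j-1}\otimes A_j)/\langle\xi_l\otimes v:l<t+j-1\rangle\to0 .$$
To see injectivity on the left, note that both cokernel modules are torsion-free over the domain $A_j$, by (F2) and Lemma 5. In particular no nonzero constant combination of the $\xi_l$ vanishes on the generic kernel. So the left map is generically injective, and hence injective.

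The same observation applies over $A_{j-1}$, where $v$ is nonzero in the generic cokernel. So the elements $\xi_l\otimes v$ are linearly independent in $M_{j-1}$. They have degrees $a_{t+j-1}-a_l\ge0$.

The hypothesis implies that each minor involving $v$ has larger degree than all entries of these columns. Thus $(M_{j-1}\otimes A_j)_0=(M_{j-1})_0$, and
$$\dim(M_j)_0-\dim(M_{j-1})_0=\dim(N_j\otimes A_j)_{a_{t+j-1}}-\#\{l<t+j-1:a_l=a_{t+j-1}\}.$$
By [KM, (6.9)], the right side is $\lambda_j-\lambda_{j-1}+K_j$ minus the $j$-th summand of $\kappa$. The initial value is $\dim(M_{2-r})_0=\lambda_{2-r}$, by Theorem 2(1) and [KM, Lemma 6.4 and the proof of Theorem 8.7]. Summing over $j$ proves the formula.

**Conjecture 10.7(i).** This predicts the depth of $N_A$ for $\dim A\ge3$. It is Theorem 3, except when $c=1$ and $\dim A=3$, where the prediction is depth two.

In that case $H^2_{\mathfrak m}(N_A)=H^2_{\mathfrak m}(M_\varphi)$. By (1) this is dual to a twist of $\operatorname{Tor}_1^S(S/I_k,R)$. If it vanished, rigidity of Koszul homology would make all higher Tor modules vanish. Then $R/I_k(\varphi)$ would have projective dimension $(a+1)^2>n+1$, which is impossible. So the depth is two.

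**Conjecture 10.7(ii).** Let primes denote deletion of the last column, and put $H=\operatorname{Hom}(I',I/I')$. Assume $c\ge3-r$, $(r,c)\ne(1,2)$ and $\dim A\ge3$. The conjecture amounts to saying that the corresponding module over $R$ has projective dimension $h$ for $c\ge2$, and $h+1$ for $c\le1$.

First take the matrix of indeterminates. Let $\xi$ be the last coordinate function on the source, and let $C$ be the cokernel tensored with $B$.

The maps from $M'$ and $M$ to $\operatorname{Hom}(I',B)$ have the same image, because both modules are generated by constant matrices. The first map has kernel $H$. The second has kernel $\xi\otimes C\cong C$. Indeed, both this kernel and $C$ are reflexive, and they agree off $V(I_k(\Phi'))$, which has codimension $c+r-1\ge2$ in $\operatorname{Spec}B$. So there is an exact sequence
$$0\to H\to M'\to M/C\to0 .$$
Proposition 4 gives $\operatorname{pd}M'\le h$. We compute $\operatorname{pd}M/C$ using (F2).

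- If $c\ge2$, it is at most $h+1$. Equality holds at points of rank $k$ where $\xi|_K=0$.
- If $c=1$, it is $h+2$, since $\operatorname{pd}M=h+2$ and $\operatorname{pd}C=h$.
- If $c\le0$, it is $h+2$, because $\operatorname{Ext}^{h+1}(M,S)\to\operatorname{Ext}^{h+1}(C,S)$ is not surjective.

To see the last claim, compute both Ext modules as in Proposition 4. On the summand $\lambda=\emptyset$ the map is
$$\xi:H^0(\mathrm{Gr},K\otimes Q^*\otimes(\det Q)^e)\to H^0(\mathrm{Gr},Q^*\otimes(\det Q)^e).$$
Its image vanishes where $\xi|_K=0$, whereas the second bundle is globally generated.

Thus $\operatorname{pd}H=\operatorname{pd}M/C-1$ has the predicted value.

Finally, evaluation $\mathbb M\times(\mathbb A^{n+1}\setminus0)\to V$ is smooth. By generic flatness and generic base change, for general $\varphi$ the specialized resolution of $H$ resolves the corresponding Hom module away from the origin. It has length at most $h+1\le n-1$. So it is acyclic, and its cokernel has depth at least two. The Hom module has positive depth, so the natural map from this cokernel to it is an isomorphism. This proves the conjecture. ∎

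## References

[Ad] K. Adiprasito, *Combinatorial Lefschetz theorems beyond positivity*, arXiv:1812.10454.

[AW] K. Akin, J. Weyman, *Primary ideals associated to the linear strands of Lascoux's resolution and syzygies of the corresponding irreducible representations of the Lie superalgebra gl(m|n)*, J. Algebra 310 (2007).

[B1] W. Bruns, *The Eisenbud–Evans generalized principal ideal theorem and determinantal ideals*, Proc. Amer. Math. Soc. 83 (1981).

[B2] W. Bruns, *Generic maps and modules*, Compositio Math. 47 (1982).

[BV] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327, Springer, 1988.

[Bu] R.-O. Buchweitz, *Contributions à la théorie des singularités*, Thèse, Université Paris VII, 1981.

[DEP] C. De Concini, D. Eisenbud, C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980).

[El] G. Ellingsrud, *Sur le schéma de Hilbert des variétés de codimension 2 dans $\mathbb P^e$ à cône de Cohen–Macaulay*, Ann. Sci. École Norm. Sup. 8 (1975).

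[FF] D. Faenzi, M. L. Fania, *On the Hilbert scheme of varieties defined by maximal minors*, Math. Res. Lett. 21 (2014).

[FZ] A. Frühbis-Krüger, M. Zach, *Determinantal singularities*, arXiv:2106.04855.

[Ki] A. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).

[Kl] J. O. Kleppe, *Deformations of modules of maximal grade and the Hilbert scheme at determinantal schemes*, J. Algebra 407 (2014).

[KM] J. O. Kleppe, R. M. Miró-Roig, *Deformation and unobstructedness of determinantal schemes*, Mem. Amer. Math. Soc. 286 (2023); arXiv:2007.12119.

[KM2] J. O. Kleppe, R. M. Miró-Roig, *Ideals generated by submaximal minors*, Algebra Number Theory 3 (2009).

[KX] K. Karu, E. Xiao, *On the anisotropy theorem of Papadakis and Petrotou*, Algebr. Comb. 6 (2023); arXiv:2204.07758.

[La] A. Lascoux, *Syzygies des variétés déterminantales*, Adv. Math. 30 (1978).

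[PP] S. Papadakis, V. Petrotou, *The characteristic 2 anisotropicity of simplicial spheres*, arXiv:2012.09815.

[RS] M. Rubey, C. Stump, *Crossings and nestings in set partitions of classical types*, Electron. J. Combin. 17 (2010).

[RW] C. Raicu, J. Weyman, *The syzygies of some thickenings of determinantal varieties*, Proc. Amer. Math. Soc. 145 (2017); arXiv:1411.0151.

[SW] D. Soll, V. Welker, *Type-B generalized triangulations and determinantal ideals*, Discrete Math. 309 (2009); arXiv:math/0607159.

[Sv] T. Svanes, *Coherent cohomology on Schubert subschemes of flag schemes and applications*, Adv. Math. 14 (1974).

[We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge Tracts in Math. 149, 2003.
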